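\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{method}{Method}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FWER}{\mathrm{FWER}}
\newcommand{\ta}{\tilde\alpha}
\let\Pr\relax
\DeclareMathOperator{\Pr}{P}

\title{A short proof of strong familywise error control\\ across quantiles or CDF values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To learn where two distributions differ, one can test a hypothesis at every quantile or at every value. Goldman and Kaplan proved that their Dirichlet procedures for this problem strongly control the familywise error rate in finite samples. We give a shorter proof, for one or two samples and for one-sided or two-sided hypotheses. Once the data are written as quantile transforms of uniform variables, a single line of inequalities shows that any false rejection implies the event used to calibrate the procedure. There is no reduction to a grid of quantiles and no passage from weak to strong control. The proof also covers arbitrary distributions, including discrete ones. As extensions, we bound the error rate for a finite number of calibration draws, and we show that the original stepdown refinement needs a modification to be valid at all quantiles.
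\end{abstract}

\section{Introduction}\label{sec:intro}

An economist who finds that two income distributions differ usually wants to know in which income ranges they do. \citet{GK}, hereafter GK, treat this as a multiple testing problem with a continuum of hypotheses. Their Dirichlet procedures spread sensitivity more evenly than the Kolmogorov--Smirnov (KS) test, and the two-sample version is available in Stata \citep{Kaplan}. Their main result is that these procedures strongly control the familywise error rate (FWER) in finite samples. It is stated as their Theorem~5 for one sample and their Theorem~9 for two.\footnote{All references to GK are to the version arXiv:1708.04658 of August 2017.}

GK's proofs, the only ones we know, proceed in stages. With one sample, they bound the error rate on a grid of $n$ quantiles, argue that the other quantiles add nothing, and repeat the calculation for two-sided hypotheses. With two samples, they first obtain weak control, using the distribution of the ordering of the observations and a least favorable configuration. Their Lemma~2 then upgrades this to strong control, using multinomial distributions, a passage from finite sets to a continuum, and an auxiliary CDF spliced together from the two true ones.

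We make three contributions. First, we replace these stages by an inclusion of events: if a procedure rejects a true hypothesis on the data, then its calibration event occurs for the uniform variables that generated the data. The inclusion is display \eqref{eq:one} for one sample and display \eqref{eq:two} for two. Second, we remove the assumption that the CDFs are continuous and strictly increasing, since the argument has no use for it. GK remark without proof that discrete distributions make their methods conservative. Third, we draw consequences for simulated calibration and for stepdown testing, on which the main proofs do not depend.

The tools are classical. The one-sample band is due to \citet{BujaRolke}; see also \citet{Aldor}. Our one-sample proof is a direct form of the duality between confidence bands and tests, which GK mention in their appendix, so the larger saving is in the two-sample case. That Kolmogorov's test remains valid for discrete data goes back to \citet{Kolmogorov} and \citet{Noether}.

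The closest earlier argument is in \citet{BCK25}. They use the quantile transformation to bound the size of the one-sided two-sample KS test, allowing atoms, under the global null that one CDF lies below the other everywhere. GK's least favorable configuration step is a similar global comparison. What we add is the observation that the comparison can be made at one point. It needs the null hypothesis only at the value where a rejection occurs, and it needs nothing from the bands but monotonicity. It therefore gives strong control directly.

Section~\ref{sec:setup} fixes the problem. Sections~\ref{sec:one} and~\ref{sec:two} give complete proofs of the main result. Section~\ref{sec:ext} states the extensions, which are proved in Appendix~\ref{sec:app}.

As for notation, $\alpha\in(0,1)$ is the familywise level and $\ta\in(0,1)$ the pointwise level. A sample $Z_1,\ldots,Z_n$ has order statistics $Z_{n:1}\le\cdots\le Z_{n:n}$ and empirical CDF $\hat F_Z$. We write $B^a_{k,n}$ for the $a$-quantile of $\mathrm{Beta}(k,n+1-k)$, the distribution of the $k$th smallest of $n$ independent standard uniforms, and we set $B^a_{0,n}=0$ and $B^a_{n+1,n}=1$. Thus $B^a_{k,n}$ is nondecreasing in both $k$ and $a$.

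\section{Setup}\label{sec:setup}

We begin with the error criterion and the sampling model.

\begin{definition}
The FWER of a procedure is the probability that it rejects at least one true hypothesis.\footnote{This event is measurable. For one sample it is a union of open sets of data vectors. For two samples it is a finite union of events that the Borel set $I$ of true hypotheses meets $[S,T)$, where $S$ and $T$ are observations or $\pm\infty$. Meeting $(S,T)$ is an open condition, and $\{S\in I,\ S<T\}$ is Borel.} Control at level $\alpha$ is \emph{strong} if $\FWER\le\alpha$ whichever hypotheses are true, and \emph{weak} if this is guaranteed when all are true.
\end{definition}

\begin{assumption}\label{a:iid}
With one sample, $X_1,\ldots,X_n$ are iid with CDF $F$. With two samples, $X_1,\ldots,X_{n_X}$ have CDF $F_X$, $Y_1,\ldots,Y_{n_Y}$ have CDF $F_Y$, and all are independent. The CDFs are arbitrary.
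\end{assumption}

Next, we recall GK's four testing problems. The CDF $F_0$ is known.
\begin{description}
\setlength{\itemsep}{0pt}
\item[Task 1] Test $F^{-1}(\tau)=F_0^{-1}(\tau)$ at each $\tau\in(0,1)$.
\item[Task 2] Do so with $\ge$ throughout, or with $\le$ throughout, in place of $=$.
\item[Task 3] Test $F_X(r)=F_Y(r)$ at each $r\in\R$.
\item[Task 4] Do so with $\le$ throughout, or with $\ge$ throughout, in place of $=$.
\end{description}

Finally, we choose a representation of the data. The quantile function $F^{-1}(u)=\inf\{r:F(r)\ge u\}$ is nondecreasing. Because $F$ is right-continuous, $F^{-1}(u)\le r$ if and only if $u\le F(r)$, so $F^{-1}$ maps a standard uniform to a variable with CDF $F$. The FWER depends only on the distribution of the data. We may therefore take $X_i=F^{-1}(U_i)$ for one sample, and $X_i=F_X^{-1}(U_i)$ and $Y_j=F_Y^{-1}(V_j)$ for two, where the $U_i$ and $V_j$ are independent standard uniforms. Then
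\begin{equation}\label{eq:rep}
X_{n:k}=F^{-1}(U_{n:k}),\qquad
\hat F_X(r)=\hat F_U\bigl(F_X(r)\bigr),\qquad
\hat F_Y(r)=\hat F_V\bigl(F_Y(r)\bigr).
\end{equation}

\section{One-sample Dirichlet procedure}\label{sec:one}

The following restates GK's Methods~1 and~2. They write the calibration event $A$ in terms of $F(X_{n:k})$, which equals $U_{n:k}$ under their continuity assumption.

\begin{method}\label{m:one}
Put $\ell_k=B^{\ta}_{k,n}$ and $u_k=B^{1-\ta}_{k,n}$ for $k=1,\ldots,n$.
\begin{enumerate}[(a)]
\item Reject $F^{-1}(\tau)\ge F_0^{-1}(\tau)$ if $X_{n:k}<F_0^{-1}(\tau)$ for some $k$ with $\ell_k\ge\tau$. Let $A$ be the event that $U_{n:k}<\ell_k$ for some $k$.
\item Reject $F^{-1}(\tau)\le F_0^{-1}(\tau)$ if $X_{n:k}>F_0^{-1}(\tau)$ for some $k$ with $u_k\le\tau$. Let $A$ be the event that $U_{n:k}>u_k$ for some $k$.
\item Reject $F^{-1}(\tau)=F_0^{-1}(\tau)$ if either rule above rejects at $\tau$. Let $A$ be the union of the two events.
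\end{enumerate}
In each case, $\ta$ is chosen so that $\Pr(A)=\alpha$.
\end{method}

\begin{theorem}[GK's Theorem 5, for arbitrary CDFs]\label{t:one}
If Assumption~\ref{a:iid} holds, then Method~\ref{m:one} satisfies $\FWER\le\alpha$ for every $n$, $F$, and $F_0$.
\end{theorem}

\begin{proof}
Suppose rule (a) rejects a true hypothesis at $\tau$. Then, for some $k$ with $\ell_k\ge\tau$,
\begin{equation}\label{eq:one}
F^{-1}(U_{n:k})=X_{n:k}
\overset{\text{rejected}}{<}F_0^{-1}(\tau)
\overset{\text{true}}{\le}F^{-1}(\tau)\le F^{-1}(\ell_k).
\end{equation}
Hence $U_{n:k}<\ell_k$, and $A$ occurs. For (b), reverse the inequalities and use $u_k$. A true equality makes both one-sided hypotheses true, so a false rejection by (c) is a false rejection by (a) or (b) at the same $\ta$. In every case, $\FWER\le\Pr(A)=\alpha$.
\end{proof}

\section{Two-sample Dirichlet procedure}\label{sec:two}

For any sample $Z$ of size $m$, define the band endpoints
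\[
\hat\ell_Z(r)=B^{\ta}_{m\hat F_Z(r),\,m},\qquad
\hat u_Z(r)=B^{1-\ta}_{m\hat F_Z(r)+1,\,m}.
\]
Each is a nondecreasing function of $\hat F_Z(r)$, and hence of $r$. The following restates GK's Method~5.

\begin{method}\label{m:two}
Given $\ta$, the rules and their calibration events are as follows.
\begin{enumerate}[(a)]
\item Reject $F_X(r)\le F_Y(r)$ if $\hat\ell_X(r)>\hat u_Y(r)$. Let $C$ be the event that $\hat\ell_U(t)>\hat u_V(t)$ for some $t$.
\item Reject $F_X(r)\ge F_Y(r)$ if $\hat\ell_Y(r)>\hat u_X(r)$. Let $C$ be the event that $\hat\ell_V(t)>\hat u_U(t)$ for some $t$.
\item Reject $F_X(r)=F_Y(r)$ if either rule above rejects at $r$. Let $C$ be the union of the two events.
\end{enumerate}
Write $p(a)$ for $\Pr(C)$ when $\ta=a$. To choose $\ta$, simulate an iid sequence of copies of the pair of samples $(U,V)$, independently of the data. Let $\hat p_M(a)$ be the fraction of the first $M$ copies for which $C$ occurs at level $a$, and use
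\[
\ta_M=\sup\{a\in(0,1):\hat p_M(a)\le\alpha\}-\delta,\qquad \delta=0.0001.
\]
By convention $\sup\emptyset=0$, and nothing is rejected at a level $a\le0$.
\end{method}

GK state their theorem for an arbitrarily large number of simulations. Part (ii) below gives this a precise meaning.

\begin{theorem}[GK's Theorem 9, for arbitrary CDFs]\label{t:two}
Let Assumption~\ref{a:iid} hold, with any $n_X$ and $n_Y$.
\begin{enumerate}[(i)]
\item At any fixed $\ta$, the rules of Method~\ref{m:two} satisfy $\FWER\le p(\ta)$ for all $F_X$ and $F_Y$.
\item With probability one, $p(\ta_M)\le\alpha$ for all large $M$. Given the simulations, Method~\ref{m:two} then has strong control of FWER at level $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose rule (a) rejects a true hypothesis at $r$, and put $t=F_X(r)$. By \eqref{eq:rep} and the monotonicity of $\hat u_V$,
\begin{equation}\label{eq:two}
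\hat\ell_U(t)=\hat\ell_X(r)
\overset{\text{rejected}}{>}\hat u_Y(r)=\hat u_V\bigl(F_Y(r)\bigr)
\overset{\text{true}}{\ge}\hat u_V(t).
\end{equation}
Hence $C$ occurs. For (b), exchange the samples. A false rejection by (c) is again one by (a) or (b). In every case, $\FWER\le\Pr(C)=p(\ta)$.

(ii) Raising the level narrows the bands, so $p$ and $\hat p_M$ are nondecreasing. Let $a^*=\sup\{a\in(0,1):p(a)\le\alpha\}$ and $b=a^*+\delta/2$. If $b<1$, then $p(b)>\alpha$. By the strong law of large numbers, almost surely $\hat p_M(b)>\alpha$ for all large $M$, and so $\ta_M\le b-\delta$. If $b\ge1$, this last bound is automatic. Since $b-\delta<a^*$, it gives $p(\ta_M)\le\alpha$.
\end{proof}

The bound in (i) is attained when both populations are standard uniform, by the definition of $p$. Its proof applies to any band endpoints that are fixed nondecreasing functions of the empirical CDF. For instance, $\hat\ell_Z=\hat F_Z$ and $\hat u_Z=\hat F_Z+c$ give strong control for the exact two-sample KS-based procedure in GK's Proposition~3. It does matter that the calibration ignores the data: \citet[Example~2]{BCK26} show that comparisons made realization by realization can fail for permutation critical values when there are ties.

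\section{Extensions}\label{sec:ext}

\subsection{Finitely many simulations}

Display \eqref{eq:two} holds for every realization and every $\ta$. It can therefore be combined with the exchangeability argument for Monte Carlo tests \citep{Dwass,Barnard,Dufour}, which avoids a limit in $M$.

\begin{proposition}\label{p:mc}
Let Assumption~\ref{a:iid} hold, and take probabilities over both the data and the simulations. For every $M\ge1$, Method~\ref{m:two} satisfies $\FWER\le(\lfloor\alpha M\rfloor+1)/(M+1)$. The bound equals $\alpha$ when $\alpha(M+1)$ is an integer.
\end{proposition}

\subsection{Stepdown procedure}

Display \eqref{eq:one} treats every $\tau$ alike. This matters for stepdown testing, where a reduction to the grid $\ell_1,\ldots,\ell_n$ is no longer harmless.

GK's Method~3 starts with Method~\ref{m:one}(a). It then forms the set $\hat K$ of $k$ such that the hypothesis at $\ell_k$ is unrejected, and picks indices $\rho_k\le k$ with
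\begin{equation}\label{eq:cal}
\Pr\bigl(U_{n:\rho_k}<\ell_k\text{ for some }k\in K\bigr)\le\alpha,
\end{equation}
computed for the fixed set $K=\hat K$. Their greedy rule lowers the indices until none can be lowered further. The method next rejects at every $\tau$ such that $X_{n:\rho_k}<F_0^{-1}(\tau)$ for some $k\in\hat K$ with $\ell_k\ge\tau$, and it iterates. GK's Theorem~7 asserts strong control. However, $k$ can leave $\hat K$ while a hypothesis just below $\ell_k$ is true.

\begin{proposition}\label{p:counter}
There exist $n$, $\alpha$, and continuous, strictly increasing CDFs $F$ and $F_0$ on $\R$ for which this stepdown method, with the greedy rule, has $\FWER>\alpha$ over the family $\tau\in(0,1)$.
\end{proposition}

We do not claim that the excess is large in practice. It disappears if $k$ is retained until its whole cell $J_k=(\ell_{k-1},\ell_k]$ is rejected, where $\ell_0=0$, and if the indices are monotone in the sense of \citet{RomanoWolf} and \citet{GoemanSolari}.

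\begin{method}\label{m:step}
For each $K\subseteq\{1,\ldots,n\}$, fix indices $\rho_k(K)$, $k\in K$, that satisfy \eqref{eq:cal}, with $\rho_k(K)\le\rho_k(K')$ whenever $k\in K\subseteq K'$. In each round, let $\hat K$ be the set of $k$ such that $J_k$ contains an unrejected $\tau$. For $k\in\hat K$ and $\tau\in J_k$, reject $F^{-1}(\tau)\ge F_0^{-1}(\tau)$ if $X_{n:\rho_k(\hat K)}<F_0^{-1}(\tau)$. Stop when $\hat K$ no longer changes.
\end{method}

If $\rho_k(\{1,\ldots,n\})=k$ for all $k$, then the first round is Method~\ref{m:one}(a).

\begin{proposition}\label{p:step}
If Assumption~\ref{a:iid} holds, then Method~\ref{m:step} satisfies $\FWER\le\alpha$ for every $n$, $F$, and $F_0$.
\end{proposition}

\section{Conclusion}

The basic Dirichlet procedures control the FWER strongly because every false rejection implies their calibration event. Checking this takes one line per sampling design and requires no regularity of the CDFs. We have not revisited GK's pre-test or their numerical approximation to $\ta$. Their results on regression discontinuity and conditional distributions take the two-sample theorem as an input, so the present proof can be used there as well.

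\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Aldor-Noiman et~al.(2013)]{Aldor}
Aldor-Noiman, S., Brown, L.~D., Buja, A., Rolke, W., Stine, R.~A., 2013. The power to see: A new graphical test of normality. The American Statistician 67, 249--260.

\bibitem[Barnard(1963)]{Barnard}
Barnard, G.~A., 1963. Contribution to the discussion of a paper by M.~S. Bartlett. Journal of the Royal Statistical Society, Series B 25, 294.

\bibitem[Bugni et~al.(2025)]{BCK25}
Bugni, F.~A., Canay, I.~A., Kim, D., 2025. Testing conditional stochastic dominance at target points. arXiv:2503.14747.

\bibitem[Bugni et~al.(2026)]{BCK26}
Bugni, F.~A., Canay, I.~A., Kim, D., 2026. Permutation tests for compatibility. arXiv:2612.27481.

\bibitem[Buja and Rolke(2006)]{BujaRolke}
Buja, A., Rolke, W., 2006. Calibration for simultaneity: (Re)sampling methods for simultaneous inference with applications to function estimation and functional data. Working paper.

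\bibitem[Dufour(2006)]{Dufour}
Dufour, J.-M., 2006. Monte Carlo tests with nuisance parameters: A general approach to finite-sample inference and nonstandard asymptotics. Journal of Econometrics 133, 443--477.

\bibitem[Dwass(1957)]{Dwass}
Dwass, M., 1957. Modified randomization tests for nonparametric hypotheses. Annals of Mathematical Statistics 28, 181--187.

\bibitem[Goeman and Solari(2010)]{GoemanSolari}
Goeman, J.~J., Solari, A., 2010. The sequential rejection principle of familywise error control. Annals of Statistics 38, 3782--3810.

\bibitem[Goldman and Kaplan(2018)]{GK}
Goldman, M., Kaplan, D.~M., 2018. Comparing distributions by multiple testing across quantiles or CDF values. Journal of Econometrics 206, 143--166. Preprint: arXiv:1708.04658.

\bibitem[Kaplan(2019)]{Kaplan}
Kaplan, D.~M., 2019. distcomp: Comparing distributions. The Stata Journal 19, 832--848.

\bibitem[Kolmogorov(1941)]{Kolmogorov}
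Kolmogorov, A.~N., 1941. Confidence limits for an unknown distribution function. Annals of Mathematical Statistics 12, 461--463.

\bibitem[Noether(1963)]{Noether}
Noether, G.~E., 1963. Note on the Kolmogorov statistic in the discrete case. Metrika 7, 115--116.

\bibitem[Romano and Wolf(2005)]{RomanoWolf}
Romano, J.~P., Wolf, M., 2005. Exact and approximate stepdown methods for multiple hypothesis testing. Journal of the American Statistical Association 100, 94--108.

\end{thebibliography}

\appendix

\section{Mathematical proofs for the extensions}\label{sec:app}

\subsection{Proof of Proposition \ref{p:mc}}

\begin{proof}
Give index $0$ to the pair $(U,V)$ behind the data and indices $1,\ldots,M$ to the simulated pairs. Let $S_i\subseteq(0,1)$ be the set of levels at which $C$ occurs for pair $i$. Each $S_i$ is closed upward in $(0,1)$, so these sets are totally ordered by inclusion. Put $q=\lfloor\alpha M\rfloor$, and call $i$ \emph{extreme} if $S_j\supseteq S_i$ for at most $q+1$ indices $j\in\{0,\ldots,M\}$. At most $q+1$ indices are extreme, as one sees by applying the definition to an extreme index with the smallest set. The pairs are iid, so $0$ is extreme with probability at most $(q+1)/(M+1)$.

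By the proof of Theorem~\ref{t:two}(i), a false rejection implies $\ta_M\in S_0$. Since $\hat p_M(\ta_M)\le\alpha$, at most $q$ of $S_1,\ldots,S_M$ contain $\ta_M$. Hence a false rejection makes $0$ extreme. Finally, if $\alpha(M+1)$ is an integer, then $q=\alpha(M+1)-1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:counter}}

\begin{proof}
Fix $\ta\in(0,1/2)$. Let $n=2m$ and $j=m+1$ with $m\ge2$, and let $\alpha=\Pr(A)$ for the event $A$ of Method~\ref{m:one}(a). We have $\ell_1=1-(1-\ta)^{1/n}$ and $\ell_n=\ta^{1/n}$. Thus, as $m\to\infty$,
\begin{gather*}
\alpha\ge\Pr(U_{n:1}<\ell_1\text{ or }U_{n:n}<\ell_n)
=\ta+(\ell_n-\ell_1)^n\to\ta+\ta(1-\ta),\\
\Pr(U_{n:j-1}<\ell_j)=\ta+\binom{2m}{m}\ell_j^m(1-\ell_j)^m
\le\ta+\binom{2m}{m}4^{-m}\to\ta.
\end{gather*}
Fix $m$ so large that $\Pr(U_{n:j-1}<\ell_j)\le\alpha$. The greedy rule then takes $\rho_j\le j-1$ when $\hat K=\{j\}$.

Let $F$ be standard uniform, so that $X_i=U_i$, and put $\ell_{n+1}=1$. For small $\epsilon>0$, let $F_0^{-1}$ be the strictly increasing function that linearly interpolates $(0,0)$, $(1,1)$, and the points
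\[
(\ell_k-\epsilon,\ \ell_k-\epsilon),\qquad(\ell_k,\ \ell_{k+1}-2\epsilon),\qquad k=1,\ldots,n.
\]
The hypothesis at each $\ell_k-\epsilon$ is true. The first round therefore makes a false rejection on the event $A_\epsilon$ that $U_{n:k}<\ell_k-\epsilon$ for some $k$. As $\epsilon\downarrow0$, $\Pr(A_\epsilon)\to\alpha$.

Now consider
\[
E_\epsilon=\{\ell_k<U_{n:k}<\ell_{k+1}-2\epsilon\text{ for all }k\ne j\}\cap\{U_{n:j}>\ell_{j+1}\}.
\]
This event is disjoint from $A_\epsilon$ and grows as $\epsilon$ decreases. It has positive probability for small $\epsilon$, because it occurs when $(\ell_k,\ell_{k+1}-2\epsilon)$ contains no observation for $k=j$, two for $k=j+1$, and one for every other $k$. On $E_\epsilon$, the first round rejects at $\ell_k$ exactly when $k\ne j$, so $\hat K=\{j\}$. The second round then rejects the true hypothesis at $\ell_j-\epsilon$, since
\[
X_{n:\rho_j}\le U_{n:j-1}<\ell_j-2\epsilon<F_0^{-1}(\ell_j-\epsilon).
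\]
Hence $\FWER\ge\Pr(A_\epsilon)+\Pr(E_\epsilon)>\alpha$ for small enough $\epsilon$. Applying the standard normal quantile function to the data and to $F_0^{-1}$ moves both supports to $\R$ without changing any hypothesis or decision.
\end{proof}

\subsection{Proof of Proposition \ref{p:step}}

\begin{proof}
Let $K$ be the nonrandom set of $k$ such that the hypothesis is true at some point of $J_k$. Following the usual stepdown argument, consider the first round with a false rejection, say at $\tau\in J_k$. Then $k\in K$, and $K\subseteq\hat K$ at the start of that round. As in \eqref{eq:one},
\[
F^{-1}(U_{n:\rho_k(K)})\le X_{n:\rho_k(\hat K)}<F_0^{-1}(\tau)\le F^{-1}(\tau)\le F^{-1}(\ell_k).
\]
So $U_{n:\rho_k(K)}<\ell_k$ for some $k\in K$, which has probability at most $\alpha$ by \eqref{eq:cal}.
\end{proof}

\end{document}
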